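\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\X{{\mathbb X}}
\def\A{{\mathbb A}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Sym{{\bf Sym}}
\def\QSym{{\it QSym}}
\def\WQSym{{\bf WQSym}}
\def\eps{\varepsilon}
\newcommand{\cor}[1]{\big\langle #1\big\rangle}

\title{Super quasi-symmetric functions via order ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}\small
\textbf{Abstract.}
Aval, F\'eray, Novelli and Thibon proved that the two-alphabet generating
series $N_P$ of the $P$-partitions of a ranked poset is, up to sign, the value
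of the one-alphabet series $F_P$ on an alternating virtual alphabet.
We give a short direct proof.
Both series are entries of products of matrices indexed by the order ideals
of $P$. These matrices satisfy $E(s)E(t)=E(s+t)$, and the identity follows by
regrouping the factors of one product.
The same computation proves the noncommutative version.

\medskip
\textbf{R\'esum\'e.}
Aval, F\'eray, Novelli et Thibon ont montr\'e que la s\'erie $N_P$ \`a deux
alphabets des $P$-partitions d'un ensemble ordonn\'e gradu\'e s'obtient, au signe
pr\`es, en \'evaluant la s\'erie $F_P$ sur un alphabet virtuel altern\'e.
Nous en donnons une preuve courte et directe, qui consiste \`a regrouper les
facteurs d'un produit de matrices index\'ees par les id\'eaux de $P$.
Le m\^eme calcul \'etablit la version non commutative.
\end{quote}

\noindent
This note gives a new proof of the main theorem of \cite{AFNT14}.
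The proofs below use no result from that article, from its long version
\cite{AFNT15}, or from any other source.

\section{Introduction}

Let $P$ be a finite ranked poset, and write $P=V_0\sqcup V_1$ according to the
parity of the height. A map $r$ from $P$ to $\N=\{1,2,\dots\}$ satisfies the
\emph{order condition} if $u<_Pv$ implies $r(u)\le r(v)$, with strict inequality
when $u\in V_1$. Such maps are instances of R.~Stanley's $P$-partitions
\cite{St72}. Summing over them, one gets two series
\[
F_P(x_1,x_2,\dots)=\sum_r\prod_{v\in P}x_{r(v)},
\qquad
N_P\begin{pmatrix}p_1&p_2&\dots\\ q_1&q_2&\dots\end{pmatrix}
=\sum_r\prod_{v\in V_0}p_{r(v)}\prod_{v\in V_1}q_{r(v)}.
\]
The first is a quasi-symmetric function of I.~Gessel \cite{Ges}, and the second
is called \emph{super quasi-symmetric} in \cite{AFNT14}.
When only finitely many variables are displayed, the others are set to zero.

The series $F_P$ is the specialization $p_i=q_i=x_i$ of $N_P$.
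J.-C.~Aval, V.~F\'eray, J.-C.~Novelli and J.-Y.~Thibon discovered that this
specialization loses no information. Their inversion formula uses the virtual
alphabet
\[
\X_m=\ominus(x_1)\oplus(x_2)\ominus(x_3)\cdots\ominus(x_{2m+1}),
\]
whose meaning is recalled in Section~\ref{sec:virtual}, and the linear forms
\[
\begin{aligned}
x_{2i+1}&=q_{i+1}+\dots+q_m+p_{i+1}+\dots+p_{m+1} &&(0\le i\le m),\\
x_{2i}&=q_{i}+\dots+q_m+p_{i+1}+\dots+p_{m+1} &&(1\le i\le m).
\end{aligned}
\]
Equivalently,
\begin{equation}\label{eq:change}
p_i=x_{2i-1}-x_{2i},\qquad q_i=x_{2i}-x_{2i+1}\qquad(1\le i\le m),
\qquad p_{m+1}=x_{2m+1}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{AFNT14}}]\label{thm:main}
For every ranked poset $P$ and every integer $m\ge0$, one has, under the change
of variables \eqref{eq:change},
\[
N_P\begin{pmatrix}p_1&\dots&p_m&p_{m+1}\\ q_1&\dots&q_m&0\end{pmatrix}
=(-1)^{|V_0|}F_P(\X_m).
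\]
\end{theorem}

The only earlier proof that we know is the one of \cite{AFNT14,AFNT15}, and it is
indirect. It introduces two systems of functional equations coming from Young
diagrams, finds all solutions of the first by a dimension count, and shows that
the two systems are equivalent. It then checks that $N_P$ solves the second, and
identifies the resulting quasi-symmetric function by a specialization.

Our proof is a single matrix computation, given in Section~\ref{sec:Ppart}.
The series $N_P$ is an entry of a product $E_0(p_1)E_1(q_1)E_0(p_2)\cdots$, where
$E_\eps(t)$ adds elements of $V_\eps$ to an order ideal. Grouped in pairs, the
factors compute $F_P$. Since $E_\eps(s)E_\eps(t)=E_\eps(s+t)$, inverting every
other pair makes neighboring factors merge, and the differences
\eqref{eq:change} appear.

The tools are classical. The encoding of order-preserving maps by chains of
ideals is due to Stanley, see \cite[Section 3.5]{EC1}. Viewing a quasi-symmetric
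function as a matrix coefficient of a representation of noncommutative symmetric
functions is the method of N.~Bergeron, S.~Mykytiuk, F.~Sottile and
S.~van~Willigenburg \cite[Section 2]{BMSW}, which extends a construction of
R.~Ehrenborg \cite{Ehr}. Products of factors obeying $h(s)h(t)=h(s+t)$ are
familiar from the work of S.~Fomin and R.~Stanley \cite{FS}.
What we add is the observation that, for a ranked poset, the relevant
representation splits into two such factors, and that this accounts for
Theorem~\ref{thm:main}.

In Section~\ref{sec:NC}, the same computation yields the noncommutative analog
\cite[Theorem 5.2]{AFNT14}.

\section{Definitions and notations}

\subsection{Ranked posets and ideals}

We write $u\lessdot v$ when $v$ covers $u$. In a ranked poset, the minimal
elements have height $0$ and the height increases by one along each cover.
We need only two consequences:
\begin{itemize}
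\item[(R1)] if $u\lessdot v$, then one of $u,v$ lies in $V_0$ and the other
in $V_1$;
\item[(R2)] every minimal element lies in $V_0$.
\end{itemize}
The order condition may be tested on covers alone, since any relation $u<_Pv$ is
a chain of covers, whose first step is strict when $u\in V_1$.

An \emph{ideal} is a subset $J$ of $P$ such that $u\lessdot v$ and $v\in J$ imply
$u\in J$. All our matrices have their rows and columns indexed by the ideals
of $P$. The identity matrix is denoted by $1$, and we write
\[
\cor{G}=G_{\emptyset,P}
\]
for the entry of $G$ in row $\emptyset$ and column $P$.

\subsection{Quasi-symmetric functions on virtual alphabets}\label{sec:virtual}

The algebra $\QSym$ has a basis indexed by compositions $I=(i_1,\dots,i_\ell)$,
namely $M_I=\sum_{j_1<\dots<j_\ell}x_{j_1}^{i_1}\cdots x_{j_\ell}^{i_\ell}$.
The algebra $\Sym$ of noncommutative symmetric functions \cite{NCSF} is the free
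associative $\Q$-algebra on generators $S_1,S_2,\dots$, so that the products
$S^I=S_{i_1}\cdots S_{i_\ell}$ form a basis of it.
Put $\sigma_t=1+\sum_{n\ge1}S_nt^n$. Expanding the product gives
\begin{equation}\label{eq:cauchy}
\sum_I M_I(x_1,\dots,x_k)\,S^I=\sigma_{x_1}\sigma_{x_2}\cdots\sigma_{x_k}.
\end{equation}
As in \cite[Section 2.2]{AFNT14}, the polynomials $M_I(\X_m)$ are defined
by\footnote{The product is printed there with upper limit $m+1$. The alphabet
$\X_m$ and the formula given there for $M_{(k)}(\X_m)$ show that $2m+1$ is meant.}
\begin{equation}\label{eq:virtual}
\sum_I M_I(\X_m)\,S^I
=\sigma_{x_1}^{-1}\,\sigma_{x_2}\,\sigma_{x_3}^{-1}\cdots
\sigma_{x_{2m}}\,\sigma_{x_{2m+1}}^{-1},
\end{equation}
and $F\mapsto F(\X_m)$ is extended to $\QSym$ by linearity.

\section{Two families of matrices}

\begin{definition}\label{def:E}
For $\eps\in\{0,1\}$, let $E_\eps(t)$ be the matrix with entries
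\[
E_\eps(t)_{J,L}=
\begin{cases}
t^{|L\setminus J|}&\text{if }J\subseteq L\text{ and }L\setminus J\subseteq V_\eps,\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

Note that $E_\eps(0)=1$. By (R2), no nonempty ideal is contained in $V_1$, so
$E_1(t)$ has the same row $\emptyset$ as the identity matrix.
Thus, for every matrix $G$,
\begin{equation}\label{eq:drop}
\cor{E_1(t)\,G}=\cor{G}.
\end{equation}

\begin{lemma}\label{lem:add}
One has $E_\eps(s)E_\eps(t)=E_\eps(s+t)$. In particular,
$E_\eps(t)^{-1}=E_\eps(-t)$.
\end{lemma}

\begin{proof}
The entry $(J,L)$ vanishes on both sides unless $J\subseteq L$ and
$L\setminus J\subseteq V_\eps$, so assume that this holds.
Then every set $K$ with $J\subseteq K\subseteq L$ is an ideal. Indeed, let
$u\lessdot v$ with $v\in K$. If $v\in J$, then $u\in J$. Otherwise $v\in V_\eps$,
so $u\in L\setminus V_\eps$ by (R1), and again $u\in J$.
The entry of the product is therefore
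\[
\sum_{J\subseteq K\subseteq L}s^{|K\setminus J|}\,t^{|L\setminus K|}
=(s+t)^{|L\setminus J|}.\qedhere
\]
\end{proof}

\section{Generating functions of $P$-partitions}\label{sec:Ppart}

\begin{lemma}\label{lem:N}
For every $k\ge1$,
\[
N_P\begin{pmatrix}p_1&\dots&p_k\\ q_1&\dots&q_k\end{pmatrix}
=\cor{E_0(p_1)E_1(q_1)\cdots E_0(p_k)E_1(q_k)}.
\]
\end{lemma}

\begin{proof}
The right-hand side is a sum over chains of ideals
$\emptyset=J_0\subseteq J_1\subseteq\dots\subseteq J_{2k}=P$ whose successive
differences lie alternately in $V_0$ and $V_1$.
Through $J_j=\{v: f(v)\le j\}$, these chains correspond to the non-decreasing maps
$f:P\to\{1,\dots,2k\}$ that are odd on $V_0$ and even on $V_1$.
Write $f=2r-1$ on $V_0$ and $f=2r$ on $V_1$, with $r:P\to\{1,\dots,k\}$.
By (R1), for a cover $u\lessdot v$, the inequality $f(u)\le f(v)$ means
$r(u)\le r(v)$ if $u\in V_0$, and $r(u)<r(v)$ if $u\in V_1$.
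This is the order condition, and the weight of the chain is
$\prod_{v\in V_0}p_{r(v)}\prod_{v\in V_1}q_{r(v)}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Set
\[
T(t)=E_0(-t)E_1(t)=1+T_1t+T_2t^2+\cdots.
\]
Since $\Sym$ is free, $S_n\mapsto T_n$ defines an algebra morphism $\rho$ from
$\Sym$ to matrices. Applied coefficientwise, it sends $\sigma_t$ to $T(t)$, and
hence $\sigma_t^{-1}$ to $T(t)^{-1}$. Put $c_I=\cor{\rho(S^I)}$.
By \eqref{eq:cauchy}, and by Lemma~\ref{lem:N} with $p_i=-x_i$ and $q_i=x_i$,
\[
\sum_I c_I\,M_I(x_1,\dots,x_k)=\cor{T(x_1)\cdots T(x_k)}
=(-1)^{|V_0|}F_P(x_1,\dots,x_k)
\]
for all $k$. Thus $(-1)^{|V_0|}F_P=\sum_Ic_IM_I$, and applying $\rho$ to
\eqref{eq:virtual} gives
\[
(-1)^{|V_0|}F_P(\X_m)=\cor{T(x_1)^{-1}\,T(x_2)\cdots T(x_{2m+1})^{-1}}.
\]
By Lemma~\ref{lem:add}, $T(t)^{-1}=E_1(-t)E_0(t)$, and neighboring factors merge:
\begin{equation}\label{eq:merge}
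\begin{aligned}
T(x_1)^{-1}&\,T(x_2)\cdots T(x_{2m+1})^{-1}\\
&=E_1(-x_1)\,
\underbrace{E_0(x_1)\,E_0(-x_2)}_{E_0(p_1)}\,
\underbrace{E_1(x_2)\,E_1(-x_3)}_{E_1(q_1)}\cdots
\underbrace{E_1(x_{2m})\,E_1(-x_{2m+1})}_{E_1(q_m)}\,
\underbrace{E_0(x_{2m+1})}_{E_0(p_{m+1})}.
\end{aligned}
\end{equation}
The first factor can be dropped by \eqref{eq:drop}.
Lemma~\ref{lem:N}, with $k=m+1$ and $q_{m+1}=0$, identifies the entry
$(\emptyset,P)$ of what remains as the left-hand side of the theorem.
\end{proof}

\begin{example}
Let $P$ be a chain with three elements, so that
$N_P=\sum_{i\le j<k}p_iq_jp_k$. With the four ideals ordered by size,
\[
E_0(t)=\begin{pmatrix}1&t&0&0\\0&1&0&0\\0&0&1&t\\0&0&0&1\end{pmatrix},\quad
E_1(t)=\begin{pmatrix}1&0&0&0\\0&1&t&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\quad
T(t)=\begin{pmatrix}1&-t&-t^2&0\\0&1&t&0\\0&0&1&-t\\0&0&0&1\end{pmatrix}.
\]
The nonzero coefficients $c_I$ are $\cor{T_2T_1}=\cor{T_1^3}=1$, so
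$F_P=M_{21}+M_{111}$. For $m=1$, Equation~\eqref{eq:virtual} gives
\[
F_P(\X_1)=x_1x_2x_3-x_1x_3^2-x_2^2x_3+x_2x_3^2
=(x_1-x_2)(x_2-x_3)\,x_3=p_1q_1p_2.
\]
\end{example}

\begin{remark}
The functional equations for $N_P$ proved in \cite[Lemma 4.2]{AFNT14} can be read
off Lemma~\ref{lem:N}. Setting one variable to zero deletes a factor, and its two
neighbors then merge (for $p_1=0$, use \eqref{eq:drop} instead).
The classification of all solutions of these equations is a separate result of
\cite{AFNT14,AFNT15}, which we neither use nor reprove.
\end{remark}

\begin{remark}
Property (R2) served only to remove $E_1(-x_1)$. For any poset with a partition
$V_0\sqcup V_1$ satisfying (R1), the proof shows that
\[
(-1)^{|V_0|}F_P(\X_m)
=N_P\begin{pmatrix}0&p_1&\dots&p_m&p_{m+1}\\ -x_1&q_1&\dots&q_m&0\end{pmatrix}.
\]
\end{remark}

\section{Noncommutative generalization}\label{sec:NC}

\subsection{Word quasi-symmetric functions on virtual alphabets}

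Suppose now that $P$ has ground set $\{1,\dots,n\}$, and take noncommuting letters
$a_j$, $b_i$, $d_i$. The series $\bm F_P$ is the sum of the words
$a_{r(1)}\cdots a_{r(n)}$ over the maps $r$ satisfying the order condition.
The series $\bm N_P$ is the same sum, with $a_{r(v)}$ replaced by $b_{r(v)}$ for
$v\in V_0$ and by $d_{r(v)}$ for $v\in V_1$.

Words of length $n$ can be handled with commuting variables. For each letter $z$
and each position $v$, take a variable $z^{(v)}$, and identify the word
$z_1\cdots z_n$ with the monomial $z_1^{(1)}\cdots z_n^{(n)}$.
If $t$ is a linear combination of letters, define $t^{(v)}$ by linearity. The
identification is then compatible with linear substitutions.
For $B\subseteq\{1,\dots,n\}$, put
\[
t^{B}=\prod_{v\in B}t^{(v)}.
\]
The degree $n$ component of $\WQSym$ has a basis indexed by the set compositions
$\bm B=(B_1,\dots,B_\ell)$ of $\{1,\dots,n\}$, namely
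$\bm M_{\bm B}=\sum_{j_1<\dots<j_\ell}a_{j_1}^{B_1}\cdots a_{j_\ell}^{B_\ell}$.

To evaluate it on
$\A_m=\ominus(a_1)\oplus(a_2)\cdots\ominus(a_{2m+1})$, we make
\eqref{eq:virtual} explicit. Let $W_\ell$ be the set of sequences
$1\le j_1\le\dots\le j_\ell\le 2m+1$ in which no even value is repeated.
Whenever the $D_j$ are nilpotent, or are power series without constant term, the
geometric series gives
\begin{equation}\label{eq:geom}
(1+D_1)^{-1}(1+D_2)\cdots(1+D_{2m+1})^{-1}
=\sum_{\ell\ge0}\ \sum_{(j_1,\dots,j_\ell)\in W_\ell}
(-1)^{j_1+\dots+j_\ell}\,D_{j_1}\cdots D_{j_\ell}.
\end{equation}
Taking $D_j=\sigma_{x_j}-1$ shows that
$M_I(\X_m)=\sum_{W_\ell}(-1)^{j_1+\dots+j_\ell}x_{j_1}^{i_1}\cdots x_{j_\ell}^{i_\ell}$.
Accordingly, we set
\begin{equation}\label{eq:virtualNC}
\bm M_{\bm B}(\A_m)=\sum_{(j_1,\dots,j_\ell)\in W_\ell}
(-1)^{j_1+\dots+j_\ell}\,a_{j_1}^{B_1}\cdots a_{j_\ell}^{B_\ell},
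\end{equation}
and extend by linearity. This is the evaluation introduced in
\cite[Section 5]{AFNT15}, see Remark~\ref{rem:same}.

\subsection{The noncommutative identity}

\begin{theorem}[{\cite[Theorem 5.2]{AFNT14}}]\label{thm:NC}
Let $P$ be a ranked poset on $\{1,\dots,n\}$ and let $m\ge0$.
If the letters $a,b,d$ are related as $x,p,q$ are in \eqref{eq:change}, then
\[
\bm N_P\begin{pmatrix}b_1&\dots&b_m&b_{m+1}\\ d_1&\dots&d_m&0\end{pmatrix}
=(-1)^{|V_0|}\bm F_P(\A_m).
\]
\end{theorem}

\begin{proof}
Replace $t^{|L\setminus J|}$ by $t^{L\setminus J}$ in Definition~\ref{def:E}.
Equation~\eqref{eq:drop} is unaffected. Lemma~\ref{lem:add} keeps its proof,
because
$\sum_{J\subseteq K\subseteq L}s^{K\setminus J}t^{L\setminus K}=(s+t)^{L\setminus J}$.
So does Lemma~\ref{lem:N}, with $\bm N_P,b,d$ in place of $N_P,p,q$.

Let $T(t)=E_0(-t)E_1(t)$ and $D(t)=T(t)-1$. The entry $(J,L)$ of $D(t)$ vanishes
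unless $J\subsetneq L$, in which case it is $t^{L\setminus J}$ times an integer
independent of $t$. Hence $D(t)$ is nilpotent, and there are integers
$c_{\bm B}$ such that, for all $t_1,\dots,t_\ell$,
\[
\cor{D(t_1)\cdots D(t_\ell)}
=\sum_{\bm B=(B_1,\dots,B_\ell)}c_{\bm B}\;t_1^{B_1}\cdots t_\ell^{B_\ell}.
\]
By Lemma~\ref{lem:N}, we get, for all $k$,
\[
(-1)^{|V_0|}\bm F_P(a_1,\dots,a_k)
=\cor{(1+D(a_1))\cdots(1+D(a_k))}
=\sum_{\bm B}c_{\bm B}\,\bm M_{\bm B}(a_1,\dots,a_k).
\]
Then \eqref{eq:virtualNC} and \eqref{eq:geom}, with $D_j=D(a_j)$, give
\[
(-1)^{|V_0|}\bm F_P(\A_m)=\sum_{\bm B}c_{\bm B}\,\bm M_{\bm B}(\A_m)
=\cor{T(a_1)^{-1}\,T(a_2)\cdots T(a_{2m+1})^{-1}}.
\]
As before, \eqref{eq:merge} and \eqref{eq:drop} turn the last expression into
$\cor{E_0(b_1)E_1(d_1)\cdots E_1(d_m)E_0(b_{m+1})}$, and Lemma~\ref{lem:N}
concludes.
\end{proof}

\begin{remark}\label{rem:same}
The series $\bm F_P$ span $\WQSym$ \cite[Proposition 5.4]{AFNT14}, so at most one
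linear evaluation on $\A_m$ can satisfy Theorem~\ref{thm:NC}.
Formula \eqref{eq:virtualNC} therefore agrees with the evaluation used in
\cite{AFNT14,AFNT15}. This comparison plays no part in the proofs above.
\end{remark}

\end{document}
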